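# Coset models with five, six and seven supersymmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compact unitary coset models with $(p,p)$ supersymmetry are constructed for $p=5,6,7$. Their currents realise the $so(p)$ Knizhnik–Bershadsky superconformal algebra exactly, at every level at which this algebra is unitary, so the central charges are unbounded. Each Wolf space gives a model with $p=5$, and the cosets $Sp(n)/U(n)$ and $U(n)/O(n)$ give $p=6$ and $p=7$. The construction follows from a necessary and sufficient condition for an N=1 coset model to be extended by $so(p)$ currents of the WZW sector. Within this class, $p\le7$ unless the $so(p)$ level is one, and the list of models is complete at levels four and higher.

## 1. Introduction

The number of supersymmetries of a two-dimensional sigma model is governed by the geometry of its target space. For Wess–Zumino–Witten (WZW) models on compact non-abelian groups, complex structures generate at most four supersymmetries of each handedness [1]. Papadopoulos [2] studied gauged WZW models, or coset models, and constructed $(p,q)$ supersymmetry for $p,q\le4$. There, two supersymmetries correspond to a Hermitian structure on $G/H$ and four to a quaternionic Kähler structure. The currents are related to the superconformal algebras of Kazama and Suzuki [3] and Van Proeyen [4].

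Non-linear superconformal algebras exist for any number of supersymmetries. The $so(p)$ algebra of Knizhnik and Bershadsky [5] has $p$ supercurrents and $so(p)$ currents at a level $n$. Its central charge is

$$c_{p,n}=\frac{n(6n+p^2-10)}{2(n+p-3)} .\tag{1.1}$$

Kac, Möseneder Frajria and Papi [6] proved that for $p\ge5$ its simple quotient is non-trivial and unitary precisely when $n$ is a positive integer. This leaves open whether it is the symmetry of a compact unitary model. At $n=1$ it is realised by $p$ fermions and a boson [7]. The realisation of Mathieu [8] covers all levels, but for $n>1$ it contains a scalar with a non-zero background charge.

Several attempts have been made to pass four supersymmetries with cosets. Günaydin and Ketov [9] considered the exceptional N=7 and N=8 algebras, which differ from the $so(p)$ algebras, and found one coset space for each at special central charges. Creutzig, Hikida and Rønne [10] showed that some Kazama–Suzuki models have N=3 supersymmetry at a special level. They also considered cosets whose higher spin duals have more supersymmetries, and observed that the corresponding currents do not seem to close at finite level; see also [11]. We know of no earlier family of compact unitary models with $p=5$, $6$ or $7$ and unbounded central charge.

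In this paper we prove the following results.

**(A)** *For $p=5,6,7$ and every integer $n\ge1$, there is a compact unitary coset model with $(p,p)$ supersymmetry and central charge $c_{p,n}$. Its currents in each chirality include the $so(p)$ superconformal algebra at level $n$. For $p=5$ there is one such model for every Wolf space of quaternionic dimension $n$.*

**(B)** *Let the WZW sector of an N=1 coset model $G/H$ contain $so(p)$ currents, $p\ge5$, that commute with the gauged ones. The N=1 supercurrent extends to the $so(p)$ superconformal algebra if and only if the two Lie algebraic conditions (a) and (b) of section three hold.*

**(C)** *For the models in (B), $n\ge2$ implies $p\le7$. For $n\ge4$ the only solutions are the models in (A).*

All statements hold in the quantum theory. As in [10], the supersymmetry is enhanced at a special level where the currents are fermion bilinears. Our new step is to reduce closure of the whole algebra to the existence of a conformal embedding.

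Section two describes the (1,1) coset models and fixes the notation. In section three we compute the algebra of $p$ supercurrents and prove (B). Section four contains the models with $p=5,6,7$ and the proof of (A). In section five we relate the closure conditions to symmetric spaces and prove (C). Section six contains concluding remarks.

## 2. The (1,1) supersymmetric coset models

We describe the left-moving fields; the right-movers are a second copy. Let $\mathfrak l$ be a compact Lie algebra. Let $\langle\,,\rangle$ be a positive definite invariant form whose level on each simple ideal is a positive integer. The WZW currents are taken to be anti-Hermitian, with

$$J(X)(z)\,J(Y)(w)\sim-\frac{\langle X,Y\rangle}{(z-w)^2}+\frac{J([X,Y])(w)}{z-w},\tag{2.1}$$

and they act in the unitary vacuum representation. For a subalgebra $\mathfrak a\subset\mathfrak l$, choose a basis $X_a$ that is orthonormal for the shifted form

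$$(X,Y)_{\mathfrak a}=\langle X,Y\rangle-\tfrac12\operatorname{tr}_{\mathfrak a}(\operatorname{ad}X\operatorname{ad}Y).\tag{2.2}$$

The Sugawara tensor of $\mathfrak a$ and its central charge are

$$T_{\mathfrak a}=-\tfrac12\sum_a:\!J(X_a)J(X_a)\!:\,,\qquad c_{\mathfrak a}=\sum_a\langle X_a,X_a\rangle .\tag{2.3}$$

A simple ideal at level $k$ contributes its dimension times $k/(k+h^\vee)$ to $c_{\mathfrak a}$, and the centre contributes its dimension. If $\mathfrak a\subset\mathfrak b$ then $c_{\mathfrak a}\le c_{\mathfrak b}$, with equality exactly when $T_{\mathfrak a}=T_{\mathfrak b}$ [12]. In that case $\mathfrak a$ is called *conformal* in $\mathfrak b$.

Free fermions provide the main example. Let $W$ be a Euclidean space with orthonormal basis $e_b$, and let $\psi(v)(z)\psi(v')(w)\sim(v,v')/(z-w)$. The currents

$$J(A)=\tfrac12\sum_b:\!\psi(Ae_b)\psi(e_b)\!:\,,\qquad A\in so(W),\tag{2.4}$$

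satisfy (2.1) at level one, with $\langle A,B\rangle=-\frac12\operatorname{tr}_W(AB)$. Their Sugawara tensor is the stress tensor of the fermions.

We will use two known results on conformal embeddings.

**(F1)** A proper subalgebra of a simple Lie algebra $\mathfrak l$ can be conformal only if $\mathfrak l$ has level one [13].

**(F2)** A subalgebra $\mathfrak k\subset so(W)$ is conformal if and only if it is the isotropy algebra of a compact symmetric space without flat factors, with tangent space $W$ [14]. In that case $W=\oplus_jW_j$ and $\mathfrak k=\oplus_j\mathfrak k_j$. Each $(\mathfrak k_j,W_j)$ belongs to an irreducible symmetric space, and $\mathfrak k_j$ acts trivially on the other summands.

Now take subalgebras $\mathfrak h\subsetneq\mathfrak g\subset\mathfrak l$. Write $\mathfrak g=\mathfrak h\oplus\mathfrak m$, orthogonally for $(\,,)_{\mathfrak g}$, and let $X_\alpha$ be an orthonormal basis of $\mathfrak m$. Introduce fermions $\lambda_\alpha$ with $\lambda_\alpha(z)\lambda_\beta(w)\sim\delta_{\alpha\beta}/(z-w)$ and stress tensor $T_\lambda$. The gauged currents are

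$$K(Y)=J(Y)+J^\lambda(Y),\qquad Y\in\mathfrak h,\tag{2.5}$$

where $J^\lambda(Y)$ is the bilinear (2.4) in the $\lambda$'s for the action of $Y$ on $\mathfrak m$. We denote their Sugawara tensor by $T_K$. By [3], the field

$$S=i\sum_\alpha\lambda_\alpha J(X_\alpha)-\frac i6\sum_{\alpha,\beta,\gamma}([X_\alpha,X_\beta],X_\gamma)_{\mathfrak g}\;\lambda_\alpha\lambda_\beta\lambda_\gamma\tag{2.6}$$

commutes with all $K(Y)$ and generates an N=1 superconformal algebra:

$$S(z)S(w)\sim\frac{b}{(z-w)^3}+\frac{2T_{G/H}(w)}{z-w},\qquad T_{G/H}=T_{\mathfrak g}+T_\lambda-T_K .\tag{2.7}$$

The central charge of $T_{G/H}$ is $3b/2$. If $[\mathfrak m,\mathfrak m]\subset\mathfrak h$, the cubic term in (2.6) vanishes and

$$b=\sum_\alpha\langle X_\alpha,X_\alpha\rangle\le c_{\mathfrak g}.\tag{2.8}$$

Taking $\mathfrak l$ larger than $\mathfrak g$ supplies further gauge invariant currents. These will generate the R-symmetry.

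## 3. The $(p,p)$ coset model

Let $p\ge5$. Indices $i,j,k,l$ run from $1$ to $p$, and $r,s$ from $1$ to $p-1$. The generators of $so(p)$ act by $L_{ij}e_k=\delta_{jk}e_i-\delta_{ik}e_j$, and the $L_{rs}$ span $so(p-1)$. We put $J_{ij}=J(L_{ij})$. The level is $n=\langle L_{ij},L_{ij}\rangle$, where $i\ne j$.

The $so(p)$ superconformal algebra [5] consists of a stress tensor $T$, the currents $J_{ij}$, and odd fields $S_i$. The $J_{ij}$ and $S_i$ are primary of weights $1$ and $3/2$, and they obey

$$J_{ij}(z)S_k(w)\sim\frac{\delta_{jk}S_i-\delta_{ik}S_j}{z-w},\tag{3.1}$$

$$S_i(z)S_j(w)\sim\frac{\kappa n\,\delta_{ij}}{(z-w)^3}+\frac{\kappa J_{ij}}{(z-w)^2}+\frac{2\delta_{ij}T+\frac\kappa2\partial J_{ij}+Q_{ij}}{z-w}.\tag{3.2}$$

The fields on the right are evaluated at $w$, and

$$\kappa=\frac{2n+p-4}{n+p-3},\qquad Q_{ij}=\frac{1}{n+p-3}\Big(\delta_{ij}\sum_{k<l}:\!J_{kl}J_{kl}\!:-\frac12\sum_k:\!J_{ik}J_{jk}+J_{jk}J_{ik}\!:\Big).\tag{3.3}$$

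Since $so(p-1)$ has dual Coxeter number $p-3$, we have $Q_{pp}=-2T_{so(p-1)}$. So one component of (3.2) reads

$$S_p(z)S_p(w)\sim\frac{b}{(z-w)^3}+\frac{2T'(w)}{z-w},\qquad T'=T-T_{so(p-1)},\tag{3.4}$$

with $b=\kappa n$.

We first show that this component determines the others. *Suppose that $J_{ij}$ and $S_i$ are primary of weights $1$ and $3/2$, that (3.1) holds, and that (3.4) holds for some constant $b$. Then $b=\kappa n$, all of (3.2) holds, and $T$ has central charge (1.1).*

Let $P^m_{ij}$ be the coefficient of $(z-w)^{-m}$ in $S_i(z)S_j(w)$. Locality implies that $P^3$ is a constant symmetric tensor, that $P^2$ is antisymmetric, and that the antisymmetric part of $P^1$ is $\frac12\partial P^2$.

The zero modes of $J_{ij}$ integrate to automorphisms of the operator algebra. These fix $T$ and rotate each $P^m$ as a tensor. Any unit vector can be rotated to $e_p$, so a covariant symmetric tensor is determined by its $pp$ component. Therefore (3.4) gives $P^3_{ij}=b\,\delta_{ij}$, and the symmetric part of $P^1$ equals $2\delta_{ij}T+Q_{ij}$. In the same way, $P^2$ is determined by its $pr$ components.

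To find these, let $|J_{rp}\rangle$ and $|S_r\rangle$ be the states created by the fields. Equation (3.1) gives

$$S_{p,-1/2}|J_{rp}\rangle=-|S_r\rangle,\qquad S_{p,1/2}|J_{rp}\rangle=0 .$$

The states $|J_{rp}\rangle$ are primary for the $so(p-1)$ currents and form a vector. Their $T_{so(p-1)}$ weight is therefore $(p-2)/(2(n+p-3))$. Using $\{S_{p,1/2},S_{p,-1/2}\}=2L_0'$, we obtain

$$S_{p,1/2}|S_r\rangle=-2L'_0|J_{rp}\rangle=-\Big(2-\frac{p-2}{n+p-3}\Big)|J_{rp}\rangle=\kappa|J_{pr}\rangle .\tag{3.5}$$

Thus $P^2_{ij}=\kappa J_{ij}$.

Now apply $J_{rp,1}$ to (3.5). The left side becomes $S_{r,3/2}|S_r\rangle=b|0\rangle$, and the right side becomes $\kappa n|0\rangle$. Hence $b=\kappa n$. Finally, $S_p$ and $T'$ form an N=1 algebra commuting with the $so(p-1)$ currents, so

$$c=\frac32\kappa n+\frac{n(p-1)(p-2)}{2(n+p-3)}=c_{p,n}.\tag{3.6}$$

This proves the claim.

We return to the coset model of section two. Suppose that $\mathfrak l$ contains a subalgebra $\mathfrak r=so(p)$ that commutes with $\mathfrak h$. A semisimple subalgebra is orthogonal to its centraliser, so the $J_{ij}$ commute with the $K(Y)$. We say that the model *has $p$ supersymmetries* if a non-zero multiple of $S$ is the component $S_p$ of an algebra (3.1), (3.2) with these currents $J_{ij}$.

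The precise form of (B) is as follows. *The model has $p$ supersymmetries if and only if:*

**(a)** *every $X\in\mathfrak m$ is the $p$-th component of a vector of $\mathfrak r$ in $\mathfrak l$;*

**(b)** *$\mathfrak k=\mathfrak g\oplus so(p-1)$ is conformal in some subalgebra $\mathfrak l'\subset\mathfrak l$ containing $\mathfrak r$.*

Condition (a) has two immediate consequences. First, $\mathfrak g$ commutes with $so(p-1)$, so the direct sum in (b) makes sense. Second, the rotation

$$\sigma=\exp(\pi\operatorname{ad}L_{1p})\tag{3.7}$$

acts as $+1$ on $\mathfrak h$ and as $-1$ on $\mathfrak m$. Hence $G/H$ is symmetric, and $S$ has no cubic term.

To prove sufficiency, let $X_{i\alpha}$ be the vector with $X_{p\alpha}=X_\alpha$, and define

$$S_i=i\sum_\alpha\lambda_\alpha J(X_{i\alpha}),\qquad T=T_{\mathfrak l'}+T_\lambda-T_K.\tag{3.8}$$

The vector and adjoint representations of $so(p)$ are inequivalent, so $\langle L_{ij},X_{k\alpha}\rangle=0$. Equation (3.1) follows. The $S_i$ are rotations of $S$, so they commute with the $K(Y)$. Consequently $J_{ij}$ and $S_i$ are primary for $T$, with weights $1$ and $3/2$. By (b),

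$$T_{G/H}=T_{\mathfrak l'}-T_{so(p-1)}+T_\lambda-T_K=T-T_{so(p-1)} .$$

Thus (2.7) is the same equation as (3.4), and the algebra closes.

To prove necessity, note that $\mathfrak r$ acts trivially on the $\lambda_\alpha$, which are independent fields. Hence $S$ can be the $p$-th component of a vector only if each $X_\alpha$ is. This is (a).

Next write $S_p=\mu S$. Comparing (2.7) with (3.4) gives $T'=\mu^2T_{G/H}$. Both $T'$ and $T_{G/H}$ are Virasoro fields, and the second is non-zero, so $\mu^2=1$. Therefore

$$T=T_{\mathfrak k}+T_\lambda-T_K .$$

The fields $T$, $T_\lambda$ and $T_K$ are invariant under $\mathfrak r$, so $T_{\mathfrak k}$ is invariant as well.

Let $\mathfrak l'$ be generated by $\mathfrak g$ and $\mathfrak r$. The invariant field $T_{\mathfrak l'}-T_{\mathfrak k}$ commutes with the currents of $\mathfrak k$, and hence with all their $so(p)$ rotations. These generate $\mathfrak l'$. A state in the vacuum module of $\mathfrak l'$ that is annihilated by all non-negative current modes has Sugawara weight zero. Since $T_{\mathfrak l'}-T_{\mathfrak k}$ has weight two, it vanishes. This is (b), and (B) is proved.

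## 4. The (5,5), (6,6) and (7,7) coset models

We now solve (a) and (b) with $\mathfrak l=\mathfrak l'=so(W)$ and $\dim W=8n$. Suppose that $W$ carries antisymmetric matrices $I_r$ with

$$I_rI_s+I_sI_r=-2\delta_{rs},\qquad r,s=1,\dots,p-1 .\tag{4.1}$$

The matrices $L_{rp}=\frac12I_r$ generate $so(p)$ at level $\frac18\dim W=n$. The subalgebra $so(p-1)$ is spanned by the products $I_rI_s$ with $r\ne s$.

Choose $\mathfrak g=\mathfrak h\oplus\mathfrak m\subset so(W)$ so that $\mathfrak h$ commutes and $\mathfrak m$ anticommutes with every $I_r$. Conjugation by $I_1$ preserves (2.2), so this decomposition is orthogonal. For $X\in\mathfrak m$,

$$[L_{rp},X]=I_rX,\qquad [L_{sp},I_rX]=-\delta_{rs}X .$$

Thus $(I_1X,\dots,I_{p-1}X,X)$ is a vector, and (a) holds. The supercurrents are

$$S_p=i\sum_\alpha\lambda_\alpha J(X_\alpha),\qquad S_r=i\sum_\alpha\lambda_\alpha J(I_rX_\alpha),\tag{4.2}$$

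and they are cubic in the free fermions. With odd parameters $a^i$, they generate

$$\delta\lambda_\alpha=i\sum_ja^jJ(X_{j\alpha}),\qquad\delta\psi(v)=i\sum_{j,\alpha}a^j\lambda_\alpha\,\psi(X_{j\alpha}v).\tag{4.3}$$

By (F2), condition (b) holds whenever $\mathfrak g\oplus so(p-1)$ is the isotropy algebra of a compact symmetric space $\mathcal X$ with tangent space $W$. We verify this in three cases.

**Five supersymmetries.** Take a Wolf space $\mathcal Q$ of real dimension $4n$ [15]. Its tangent space is $\mathbb H^n$ and its isotropy algebra is $\mathfrak a\oplus sp(1)$. Here $\mathfrak a\subset sp(n)$ acts from the left and $sp(1)$ from the right.

Let $W=\mathbb H^n\oplus\mathbb H^n$. With $u_r$ running over the four unit quaternions $1,\mathrm i,\mathrm j,\mathrm k$, define

$$I_r(v,v')=(-v'\bar u_r,\;vu_r).\tag{4.4}$$

These maps satisfy (4.1). Their products span $so(4)=sp(1)\oplus sp(1)$, with one factor acting from the right on each summand of $W$. Set

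$$\mathfrak g=\mathfrak a\oplus\mathfrak a,\qquad\mathfrak h=\{(Y,Y)\},\qquad\mathfrak m=\{(Y,-Y)\}.\tag{4.5}$$

Each $I_r$ exchanges the two summands and commutes with left multiplication. So it commutes with $\mathfrak h$ and anticommutes with $\mathfrak m$. The algebra $\mathfrak g\oplus so(4)$ is the isotropy algebra of $\mathcal X=\mathcal Q\times\mathcal Q$, which proves (b).

The classical Wolf spaces give $\mathfrak a=sp(n)$, $u(n)$ and $so(n)\oplus sp(1)$, the last for $n\ge3$. The exceptional ones give $\mathfrak a=sp(1)$, $sp(3)$, $su(6)$, $so(12)$ and $e_7$, at $n=2,7,10,16,28$ respectively.

**Six supersymmetries.** Let $\gamma_1,\dots,\gamma_7$ be real antisymmetric $8\times8$ matrices that anticommute and square to $-1$. Let $\mathrm{Sym}_n$ denote the real symmetric $n\times n$ matrices. Take $W=\mathbb R^8\otimes\mathbb R^n$ and $I_r=\gamma_r\otimes1$ for $r\le5$, and set

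$$\mathfrak h=\big(1\otimes so(n)\big)\oplus\big(\gamma_6\gamma_7\otimes\mathrm{Sym}_n\big),\qquad\mathfrak m=\big(\gamma_6\otimes\mathrm{Sym}_n\big)\oplus\big(\gamma_7\otimes\mathrm{Sym}_n\big).\tag{4.6}$$

The required commutation and anticommutation relations with the $I_r$ are immediate. The matrices $\gamma_6,\gamma_7,\gamma_6\gamma_7$ are imaginary quaternion units commuting with $so(5)$, and they identify $\mathbb R^8$ with the representation $\mathbb H^2$ of $so(5)=sp(2)$. Hence $\mathfrak g=sp(n)$, $\mathfrak h=u(n)$ and $W=\mathbb H^2\otimes_{\mathbb H}\mathbb H^n$. This is the isotropy representation of $\mathcal X=Sp(n+2)/(Sp(2)\times Sp(n))$, which proves (b).

**Seven supersymmetries.** On the same space $W$, take $I_r=\gamma_r\otimes1$ for $r\le6$, and set

$$\mathfrak h=1\otimes so(n),\qquad\mathfrak m=\gamma_7\otimes\mathrm{Sym}_n.\tag{4.7}$$

Now $\gamma_7$ is a complex structure commuting with $so(6)$. It identifies $\mathbb R^8$ with the representation $\mathbb C^4$ of $so(6)=su(4)$. Hence $\mathfrak g=u(n)$ and $W=\mathbb C^4\otimes_{\mathbb C}\mathbb C^n$. This is the isotropy representation of $\mathcal X=SU(n+4)/S(U(4)\times U(n))$, which proves (b).

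In each case $\mathfrak l'=so(W)$. Therefore $T$ in (3.8) is the *entire* stress tensor of the fermions $\psi,\lambda$ with $\mathfrak h$ gauged. The three families are:

| $p$ | $\mathfrak g/\mathfrak h$ | number of fermions | $\mathcal X$ | $c$ |
|---|---|---|---|---|
| 5 | $(\mathfrak a\oplus\mathfrak a)/\mathfrak a$ | $8n+\dim\mathfrak a$ | $\mathcal Q\times\mathcal Q$ | $\dfrac{3n(2n+5)}{2(n+2)}$ |
| 6 | $sp(n)/u(n)$ | $n(n+9)$ | $\mathrm{Gr}_2(\mathbb H^{n+2})$ | $\dfrac{n(3n+13)}{n+3}$ |
| 7 | $u(n)/so(n)$ | $\frac12n(n+17)$ | $\mathrm{Gr}_4(\mathbb C^{n+4})$ | $\dfrac{3n(2n+13)}{2(n+4)}$ |

The central charges can be checked independently of section three. For $p=7$ the gauged $so(n)$ currents have level $8+(n+2)$, and the coset formula gives

$$\frac{n(n+17)}4-\frac{n(n-1)(n+10)}{4(n+4)}=\frac{3n(2n+13)}{2(n+4)} .$$

For $p=6$ the gauged $su(n)$ currents have level $4+(n+2)$, and

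$$\frac{n(n+9)}2-\frac{(n^2-1)(n+6)}{2(n+3)}-1=\frac{n(3n+13)}{n+3}.$$

For $p=5$, (F2) gives $c_{\mathfrak a}=2n-3n/(n+2)$, and the coset formula gives $4n-\frac12c_{\mathfrak a}$. All three values agree with (1.1).

The two-dimensional theory is the usual diagonal coset model: the level one WZW model of $Spin(W\oplus\mathfrak m)$, in fermionic form, with $\mathfrak h$ gauged vectorially. Decompose the Neveu–Schwarz or Ramond Fock space as $\bigoplus_\Lambda F_\Lambda\otimes V_\Lambda$, where the $V_\Lambda$ are irreducible modules of the gauged currents. Up to the standard field identifications, the state space is built from the products $F_\Lambda\otimes\bar F_\Lambda$. Like any compact coset model, it is unitary and has a discrete spectrum. The fields $S_i$, $J_{ij}$ and $T$ commute with the $K(Y)$, so they act on every $F_\Lambda$, and likewise for the right-movers. This proves (A).

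The algebra (3.2) is the minimal W-algebra of $spo(2|p)$ at level $-(n+1)/2$ [16, 6]. Our generators are Hermitian or anti-Hermitian operators on a positive definite Fock space, so they generate its simple quotient. Comparing with [6], *every non-trivial unitary simple minimal W-algebra of $spo(2|5)$, $spo(2|6)$ or $spo(2|7)$ is a conformal subalgebra of a free fermion coset.*

## 5. The geometry of the $(p,p)$ coset model

We now determine the solutions of (a) and (b). Two operations leave the currents (3.8) unchanged. One changes the ambient algebra $\mathfrak l$, keeping $\mathfrak g$, $\mathfrak r$ and the level form on the algebra they generate. The other adds or removes an ideal of $\mathfrak g$ contained in $\mathfrak h$. We identify models related in these ways. Throughout this section $n\ge2$ and $d=p-1\ge4$.

We will use repeatedly that the $\mathfrak r$-invariant elements of $\mathfrak k=\mathfrak h\oplus\mathfrak m\oplus so(d)$ are exactly those of $\mathfrak h$. This holds because the three summands lie in the trivial, vector and adjoint isotypic components of $\mathfrak l$.

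**Reduction to a simple algebra at level one.** By (b) we may assume that $\mathfrak k$ is conformal in $\mathfrak l$. Decompose $\mathfrak l$ into its centre and simple ideals, and let $\mathfrak k^{(j)}$ be the projections of $\mathfrak k$ to these summands. Then

$$c_{\mathfrak k}\le\sum_jc_{\mathfrak k^{(j)}}\le c_{\mathfrak l},$$

and both inequalities are equalities. The function $k/(k+h^\vee)$ is strictly subadditive, so each simple ideal of $\mathfrak k$ projects to only one summand. The dimension of the centre of $\mathfrak k$ must also equal the sum of the dimensions of its projections. Hence $\mathfrak k=\oplus_j\mathfrak k^{(j)}$, and each term is conformal in its summand of $\mathfrak l$.

Let $\mathfrak l_1$ be the summand containing a chosen simple ideal of $so(d)$. Since $\mathfrak r$ is simple, it lies in $\mathfrak l_1$. So does $\mathfrak m\subset[\mathfrak r,\mathfrak l]$. The other $\mathfrak k^{(j)}$ commute with $\mathfrak r$, so they lie in $\mathfrak h$ and can be removed.

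We may therefore take $\mathfrak l$ to be simple. The subalgebra $\mathfrak k$ is proper, because $L_{1p}$ does not normalise $so(d)$. By (F1), $\mathfrak l$ has level one.

**Exceptional algebras.** If $\mathfrak l$ is exceptional, then $c_{\mathfrak l}\le8$. On the other hand, (2.8) gives $c_{\mathfrak g}\ge\kappa n>n$. Therefore

$$c_{\mathfrak l}=c_{\mathfrak g}+c_{so(d)}>n+\frac{n\,d(d-1)}{2(n+d-2)}.\tag{5.1}$$

The right side increases with $n$ and with $d$. It equals $8$ at $(n,d)=(2,7)$ and at $(n,d)=(4,4)$. So an exceptional $\mathfrak l$ requires both $p\le7$ and $n\le3$.

**Classical algebras.** If $\mathfrak l$ is $so(N)$, $su(N)$ or $sp(N)$, take $W=\mathbb R^N$, $\mathbb C^N$ or $\mathbb H^N$. In the last two cases add to $\mathfrak g$ and $\mathfrak h$ the centraliser $u(1)$ or $sp(1)$ of $\mathfrak l$ in $so(W)$. The algebras $u(N)$ and $sp(N)\oplus sp(1)$ are conformal in $so(W)$ by (F2). Hence the enlarged $\mathfrak k$ is conformal in $so(W)$.

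By (F2) again, $W=\oplus_jW_j$ is the tangent space of a compact symmetric space with isotropy algebra $\mathfrak k=\oplus_j\mathfrak k_j$. At the same time, $W$ is a real representation of $so(d+1)$. We show that these two facts leave only the models of section four.

The branching rule [17] restricts the $so(d+1)$ module of highest weight $\mu$ to a multiplicity-free sum of $so(d)$ modules. Their highest weights $\nu$ are those with $\mu_i-\nu_i\in\mathbb Z$ and

$$\begin{aligned}&\mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\mu_\ell\ge|\nu_\ell|&&(d=2\ell),\\&\mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\nu_\ell\ge|\mu_{\ell+1}|&&(d=2\ell+1).\end{aligned}\tag{5.2}$$

For $d\ge5$, Cartan's classification [18] gives the irreducible compact symmetric spaces whose isotropy algebra has $so(d)$ as an ideal. Up to triality for $d=8$, they are:

| $so(d)$ constituent of the tangent space | symmetric space |
|---|---|
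| vector | $SO(d+m)/(SO(d)\times SO(m))$ |
| traceless symmetric tensor | $SU(d)/SO(d)$ |
| adjoint, with multiplicity one | the group $SO(d)$ |
| $S^2\mathbb C^4$, for $d=6$ | $Sp(4)/U(4)$ |
| spinor, for $d=5$ | $\mathrm{Gr}_2(\mathbb H^{m+2})$ |
| spinor, for $d=6$ | $\mathrm{Gr}_4(\mathbb C^{m+4})$ |
| spinor, for $d=9,10,12,16$ | quotients of $F_4,E_6,E_7,E_8$ of dimensions $16,32,64,128$ |

*Suppose first that $so(d)$ lies in a single $\mathfrak k_1$.* This is automatic for $d\ge5$. The algebra $\mathfrak k_1$ acts irreducibly on $W_1$, and $so(d)$ acts trivially on the other summands. So $W\otimes\mathbb C$ has only one non-trivial $so(d)$ constituent, up to complex conjugation.

Consider a non-trivial irreducible $so(d+1)$ summand of $W\otimes\mathbb C$, with highest weight $\mu$. If its restriction contains the trivial module, (5.2) gives $\mu_2=0$ and then $\mu_1=1$. The summand is then a vector. Otherwise its restriction is irreducible or a conjugate pair. For even $d$ this forces $\mu=(\frac12,\dots,\frac12)$. For odd $d$ it forces $\mu=(a,\dots,a,\pm a)$, with restriction $(a,\dots,a)$.

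The case $a\ge1$ is impossible. By the table it could only be $d=5$ and $a=1$, with $W_1$ a single adjoint of $so(5)$. But the $so(6)$ modules $(1,1,\pm1)$ are complex conjugate. A real $W$ would contain both, and hence two adjoints.

Apart from trivial summands, $W$ therefore consists only of vectors or only of spinors.

In the vector case there are $n$ copies, since each has level one, and $W_1=\mathbb R^d\otimes\mathbb R^n$. As $n\ge2$ and $\mathfrak k_1$ is irreducible, $\mathfrak g$ contains an element acting as $1\otimes Y\neq0$ on $W_1$ and as zero elsewhere. On $\mathbb R^p\otimes\mathbb R^n$ this element is $(1-e_pe_p^{T})\otimes Y$. It has a non-zero component in the traceless symmetric tensor of $so(p)$. This contradicts (a), according to which $\mathfrak g$ has only singlet and vector components.

In the spinor case, $d$ is not divisible by four. Otherwise the restriction would contain two inequivalent self-conjugate half-spinors. The table then leaves $d=5,6,9,10$.

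For $d=9$ and $d=10$, the space $W_1$ has dimension $16$ and $32$. The smallest real spinor modules of $so(10)$ and $so(11)$ have dimensions $32$ and $64$, so these cases are excluded.

For $d=5$ and $d=6$, the other $\mathfrak k_j$ act only on $\mathfrak r$-singlets. They lie in $\mathfrak h$ and can be removed. Then $W$ is the sum of $n$ copies of the real spinor module of $so(p)$. The algebra $\mathfrak g$ is the full centraliser of $so(d)$, and $\mathfrak h$ is the centraliser of $so(p)$. These are the models (4.6) and (4.7).

*Suppose next that $d=4$ and that the two ideals of $so(4)$ lie in different summands $\mathfrak k_\pm$.* Every $so(4)$ constituent is then trivial for one of the two ideals, which means $\nu_1=|\nu_2|$. In (5.2), take $\nu_1=\mu_1$ and $|\nu_2|$ as small as possible. This gives $\mu_1=0$ or $\frac12$.

So $W$ consists of spinors and singlets, and the singlets can be removed as before. Each $sp(1)$ acts on its summand $W_\pm$ by doublets. Hence $W_\pm$ are the tangent spaces of Wolf spaces, with $\mathfrak k_\pm=\mathfrak a_\pm\oplus sp(1)$.

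The rotation (3.7) is conjugation by $I_1=2L_{1p}$. It preserves $\mathfrak k$ and exchanges the two ideals of $so(4)$. It therefore identifies the two Wolf spaces. Its fixed subalgebra in $\mathfrak g=\mathfrak a_+\oplus\mathfrak a_-$ is the diagonal, and this is $\mathfrak h$. We have recovered the model (4.5).

For classical $\mathfrak l$ and $n\ge2$, then, the only solutions are those of section four. Together with (5.1), this proves (C).

The assumption $n\ge2$ is needed. Take $W=\mathbb R^p\oplus\mathbb R$ and $\mathfrak h=0$, and let $\mathfrak g=so(2)$ rotate $e_p$ into the last direction. Conditions (a) and (b) hold for every $p$, and this gives the level one realisation of [7] with its boson fermionised.

The solutions have a common geometric description. The tangent space of $\mathcal X$ is a module for the even Clifford algebra of $\mathbb R^{p-1}$, and the holonomy normalises this action. So $\mathcal X$ has a parallel even Clifford structure of rank $p-1$, in the sense of Moroianu and Semmelmann [19], who classified such spaces. Ranks two and three are the Kähler and quaternionic Kähler geometries. Our models use ranks four, five and six. The higher ranks fail here because the action of $so(p-1)$ on the tangent space does not extend to $so(p)$. The spaces $G/H$ for $\mathfrak a=sp(n)$ and for $p=6,7$ are three consecutive members of the Bott periodicity sequence, in Milnor's description by anticommuting complex structures [20].

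## 6. Concluding remarks

Coset models exist with five, six and seven supersymmetries of each handedness. Their currents realise the $so(p)$ superconformal algebra at every unitary level, with $c\sim3n$ for large $n$. The relation between supersymmetry and geometry found in [2] continues to these values of $p$, with the Clifford structure now carried by the auxiliary space $\mathcal X$. In particular, each Wolf space gives an N=5 model in addition to the N=4 model of [4].

There is no conflict with the classical bound on the number of complex structures. The level of $\mathfrak g$ is fixed by the construction: it is two for $Sp(n)/U(n)$ and four for $U(n)/O(n)$. These models therefore have no large level limit with a fixed target, and a classical analysis such as that of [2] does not detect the additional supersymmetries.

The scope of (C) is limited in two ways. It concerns models in which the R-symmetry currents belong to the WZW sector and one supercurrent is (2.6). It gives no bound for theories in which, for example, the R-symmetry also acts on the coset fermions. Also, at $n=2,3$ we have not excluded further solutions with $p\le7$ and $\mathfrak l$ exceptional.

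Supergravity solutions with $AdS_3$ factors and $osp(p|2)$ symmetry are known [21]. It would be interesting to know whether the large $n$ limit of the present models is related to any of them.

## References

[1] Ph. Spindel, A. Sevrin, W. Troost and A. Van Proeyen, Nucl. Phys. B308 (1988) 662.

[2] G. Papadopoulos, *The geometry of supersymmetric coset models and superconformal algebras*, hep-th/9209017.

[3] Y. Kazama and H. Suzuki, Nucl. Phys. B321 (1989) 232.

[4] A. Van Proeyen, Class. Quantum Grav. 6 (1989) 1501.

[5] V.G. Knizhnik, Theor. Math. Phys. 66 (1986) 68; M. Bershadsky, Phys. Lett. B174 (1986) 285. For a review, see Z. Khviengia and E. Sezgin, hep-th/9312201.

[6] V.G. Kac, P. Möseneder Frajria and P. Papi, *Unitarity of minimal W-algebras and their representations I*, arXiv:2208.02101.

[7] K. Schoutens, Nucl. Phys. B314 (1989) 519.

[8] P. Mathieu, Phys. Lett. B218 (1989) 185.

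[9] M. Günaydin and S.V. Ketov, *Seven-sphere and the exceptional N=7 and N=8 superconformal algebras*, hep-th/9601072.

[10] T. Creutzig, Y. Hikida and P.B. Rønne, *Higher spin AdS$_3$ holography with extended supersymmetry*, arXiv:1406.1521.

[11] C. Candu, C. Peng and C. Vollenweider, *Extended supersymmetry in AdS$_3$ higher spin theories*, arXiv:1408.5144.

[12] P. Goddard, A. Kent and D. Olive, Phys. Lett. B152 (1985) 88; Commun. Math. Phys. 103 (1986) 105.

[13] A.N. Schellekens and N.P. Warner, Phys. Rev. D34 (1986) 3092; F.A. Bais and P. Bouwknegt, Nucl. Phys. B279 (1987) 561.

[14] P. Goddard, W. Nahm and D. Olive, Phys. Lett. B160 (1985) 111.

[15] J.A. Wolf, J. Math. Mech. 14 (1965) 1033.

[16] V.G. Kac and M. Wakimoto, Adv. Math. 185 (2004) 400.

[17] R. Goodman and N.R. Wallach, *Symmetry, Representations, and Invariants* (Springer, 2009), chapter 8.

[18] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces* (Academic Press, 1978), chapter X.

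[19] A. Moroianu and U. Semmelmann, *Clifford structures on Riemannian manifolds*, arXiv:0912.4207.

[20] J. Milnor, *Morse Theory* (Princeton University Press, 1963), §24.

[21] N.T. Macpherson and A. Ramirez, *AdS$_3$ vacua realising $\mathfrak{osp}(n|2)$ superconformal symmetry*, arXiv:2304.12207.
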